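\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathscr T}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\title[A short proof of weak flocking for the KMT model]{A short proof of weak flocking for the kinetic Motsch--Tadmor model with noncompact support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B40, 92D50}
\keywords{kinetic Motsch--Tadmor model, noncompact support, weak flocking, Doeblin minorization}

\begin{document}

\begin{abstract}
Ha and Wang recently proved that the kinetic Motsch--Tadmor (KMT) model flocks exponentially fast even if the initial positions and velocities are both unbounded. We give a short, self-contained proof of their theorem. Jensen's inequality traps the normalized communication kernel between a weight and its reciprocal, uniformly in the observation point. This replaces the effective regions and the near-field and far-field estimates of the original proof. One Lyapunov functional then yields spatial cohesion and exponential alignment for all admissible exponents at once, without a bootstrap. Weak support flocking and weak moment flocking follow from the same estimate, and the doubling assumption on the communication weight is not needed. The kernel bound also reduces global well-posedness to a single contraction.
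\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A population of moving agents is said to \emph{flock} if it stays together while its velocities align. In the Cucker--Smale (CS) model \cite{CS}, each agent accelerates toward the velocities of the others, with weights that decay with distance. Motsch and Tadmor \cite{MT11} normalized these weights to have total mass one. The kinetic version of their model, the KMT model, is the following Cauchy problem for probability measures $\mu_t$ on $\R^{2d}$:
\begin{equation}\label{A-1}
\begin{cases}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\kappa\nabla_v\cdot\bigl((\bar v_{\mu_t}(x)-v)\mu_t\bigr)=0,
\qquad \mu_t|_{t=0}=\mu_0,\\[6pt]
\displaystyle
\bar v_\mu(x):=\frac{\int\phi(|x-x_\star|)\,v_\star\,\mu(\di x_\star,\di v_\star)}
{\int\phi(|x-x_\star|)\,\mu(\di x_\star,\di v_\star)}.
\end{cases}
\end{equation}
Here $\kappa>0$ is the coupling strength and $\phi:[0,\infty)\to(0,1]$ is the communication weight. The basic example is $\phi(r)=(1+r)^{-\beta}$ with $0\le\beta\le1$.

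The classical flocking argument follows the diameters of the support, and it says nothing when they are infinite. Two questions then arise:
\begin{itemize}
\item (Q1): Are finite second moments enough to solve \eqref{A-1} uniquely for all time?
\item (Q2): In what sense, and how fast, does the solution flock?
\end{itemize}
To make (Q2) precise, let $(X(t,z),V(t,z))$ be the trajectory issued from $z=(x,v)$. For a function $h$ of the label $z$ and for $p\in[1,\infty]$, we set
\begin{gather*}
[h]_p:=\|h(z)-h(z_\star)\|_{L^p(\mu_0\otimes\mu_0)},\\
\mathcal X_p(t):=[X(t)]_p,\qquad \mathcal V_p(t):=[V(t)]_p,\qquad \mathcal D_v(t):=\mathcal V_\infty(t).
\end{gather*}

\begin{definition}[Weak flocking \cite{HW}]\label{D1.1}
A solution with $\sup_{t\ge0}\mathcal X_p(t)<\infty$ exhibits \emph{weak support flocking} of order $p$ if $\mathcal D_v(t)\to0$, and \emph{weak moment flocking} of order $p$ if $\mathcal V_p(t)\to0$.
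\end{definition}

Ha and Wang \cite{HW} answered both questions. Their main theorem gives exponential weak moment flocking for all data with a finite moment of order $p\ge2$. The purpose of this paper is to prove that theorem more simply, together with their results on support flocking and well-posedness.

We keep three ideas from \cite{HW}. The velocity is split into a damped initial part and a bounded remainder. Normalized averaging maps the first part from $L^2$ to $L^\infty$ and contracts the oscillation of the second. These two facts lead to a pair of scalar differential inequalities. What we replace are the two laborious parts of the argument.

The first is the estimate of the normalized kernel $k_X(y,z)$, the weight that an observer at $y$ gives to the particle $z$. In \cite{HW}, the upper and lower bounds are proved separately, each on the basis of a region that carries half of the mass. The lower bound also treats near and far observers differently and uses a doubling condition on $\phi$. We observe that one application of Jensen's inequality gives
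\[
\frac1{W(z)}\le k_X(y,z)\le W(z),\qquad
W(z):=C_\phi\int\bigl(1+|X(z)-X(z_\star)|\bigr)\,\mu_0(\di z_\star),
\]
for all $y$ and $z$, with a constant $C_\phi$ that depends only on $\phi$ (see Lemma \ref{L4.1}).

The second is the analysis of the scalar system, which for us reads
\[
D'\le-\frac{\kappa}{S}\,D+\kappa\sigma e^{-\kappa t}S,\qquad S'=C_\phi D,\qquad \sigma:=\mathcal V_2(0).
\]
In \cite[Appendix A]{HW}, such a system is handled by successive improvements: linear growth of $S$, sublinear growth at the critical exponent, stretched-exponential decay of $D$, and finally exponential decay. We observe that $D+2\sigma e^{-\kappa t}S$ satisfies a \emph{homogeneous} differential inequality, which can be integrated directly (see Section \ref{sec:5.2}).

Section \ref{sec:2} fixes the notion of solution and reviews earlier work, and Section \ref{sec:3} states the results. Section \ref{sec:4} contains the kernel bound and the proof of well-posedness. Section \ref{sec:5} proves flocking, and Section \ref{sec:6} concludes. No result of \cite{HW} is used in the proofs.

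\section{Preliminaries}\label{sec:2}

In this section, we set up the Lagrangian form of \eqref{A-1} and describe the related literature.

\subsection{Weak solution and characteristic flow}\label{sec:2.1}
We write $\|\cdot\|_p$ for the norm of $L^p(\mu_0)$, and $\mathcal P_2(\R^{2d})$ for the probability measures with finite second moment. The seminorm $[h]_p$ is non-decreasing in $p$. If $[h]_2<\infty$, then $h\in L^2(\mu_0)$ by Fubini's theorem, and Jensen's inequality gives
\begin{equation}\label{B-1}
\Bigl\|h-\int h\di\mu_0\Bigr\|_2\le[h]_2.
\end{equation}
For a Borel map $X:\R^{2d}\to\R^d$ and a point $y\in\R^d$, we define
\[
k_X(y,z):=\frac{\phi(|y-X(z)|)}{\int\phi(|y-X(z_\star)|)\,\mu_0(\di z_\star)},\qquad
\T_Xh(y):=\int k_X(y,z)h(z)\,\mu_0(\di z).
\]
Thus $k_X(y,\cdot)$ is a probability density with respect to $\mu_0$.

\begin{definition}\label{D2.1}
Let $\mu_0\in\mathcal P_2(\R^{2d})$. We call $\mu_t=(X(t),V(t))_\#\mu_0$ a \emph{global Lagrangian weak solution} to \eqref{A-1} if the following conditions hold.
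\begin{enumerate}
\item The map $(X,V)$ is Borel in $(t,z)$, and $\|X(t)\|_2+\|V(t)\|_2$ is bounded on bounded time intervals.
\item For $\mu_0$-a.e.\ $z$, the curve $(X,V)(\cdot,z)$ is a locally absolutely continuous solution on $[0,\infty)$ of
\begin{equation}\label{B-2}
\dot X=V,\qquad \dot V=\kappa\bigl(u(t,X)-V\bigr),\qquad (X,V)(0,z)=z,
\end{equation}
where $u(t,\cdot):=\T_{X(t)}V(t)=\bar v_{\mu_t}$.
\end{enumerate}
\end{definition}

By Duhamel's formula, such a solution satisfies
\begin{equation}\label{B-3}
V(t,z)=e^{-\kappa t}v+U(t,z),\qquad
U(t,z):=\kappa\int_0^te^{-\kappa(t-s)}u(s,X(s,z))\di s.
\end{equation}
We set $\mathcal D_U(t):=[U(t)]_\infty$. The remainder in \cite{HW} is $U-(1-e^{-\kappa t})\int v\di\mu_0$, which has the same oscillation $\mathcal D_U$.

\subsection{Previous results}\label{sec:2.2}
For compactly supported data, flocking for the Motsch--Tadmor model and its kinetic version is proved in \cite{MT11,MT14,Tan}. The method is to contract the velocity diameter and then apply the Lyapunov argument of Ha and Liu \cite{HL}. The contraction is the Doeblin--Dobrushin estimate for Markov kernels \cite{Do}; see \cite{Co} for a probabilistic account. Existence results can be found in \cite{GX,KMT}. More recently, Shvydkoy \cite{Sh} proved flocking of compactly supported weak solutions with rough weights. He also gave Schur and Hilbert--Schmidt bounds for the normalized kernel under moment assumptions, when $\phi$ is comparable to a power.

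For noncompact data, weak flocking for the kinetic CS model is studied in \cite{HWCS,Ma}. The examples of Markou \cite{Ma} show that alignment in that model can be slower than exponential. For the KMT model with noncompact data and decaying weights, the only earlier proof of flocking known to us is that of \cite{HW}.

\section{Description of main results}\label{sec:3}

In this section, we state the assumptions on $\phi$ and the two results to be proved.

\subsection{Moderate communication weight function}\label{sec:3.1}

\begin{definition}[\cite{HW}]\label{D3.1}
A weight $\phi:[0,\infty)\to(0,1]$ is \emph{$\alpha$-moderate} if, for some $C_\phi\ge1$ and $L_\phi\ge0$,
\begin{enumerate}
\item $\phi$ is non-increasing and $\phi(0)=1$;
\item $\phi(r)\le C_\phi(1+s)^\alpha\phi(r+s)$ for all $r,s\ge0$;
\item $\inf_{r\ge0}\phi(3r/2)/\phi(r)>0$;
\item $\log\phi$ is $L_\phi$-Lipschitz.
\end{enumerate}
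\end{definition}

The results of \cite{HW} concern $\alpha$-moderate weights with $\alpha\in[0,1]$. By (1), (2) and (4), every such weight satisfies, for all $r,s\ge0$,
\begin{gather}
\phi(r)\le C_\phi(1+|r-s|)\,\phi(s),\label{C-1}\\
|\log\phi(r)-\log\phi(s)|\le L_\phi|r-s|.\label{C-2}
\end{gather}
For the basic example, \eqref{C-1} is a form of Peetre's inequality. From now on we assume only \eqref{C-1} and \eqref{C-2}. The exponent $\alpha$ and the doubling condition (3) play no further role.

\subsection{Global well-posedness}\label{sec:3.2}

\begin{proposition}\label{P3.1}
Suppose that $\kappa>0$, that $\phi$ satisfies \eqref{C-1}--\eqref{C-2}, and that $\mu_0\in\mathcal P_2(\R^{2d})$.
\begin{enumerate}
\item Problem \eqref{A-1} has a unique global Lagrangian weak solution. It solves \eqref{A-1} in the sense of distributions, and $U:[0,\infty)\to L^\infty(\mu_0)$ is locally Lipschitz.
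\item If $\mu_0$ has a density $f^{\rm in}\in L^1\cap L^\infty$, then $\mu_t$ has a density $f_t$, with $f\in C([0,\infty);L^1)$ and $\|f_t\|_{L^\infty}\le e^{\kappa dt}\|f^{\rm in}\|_{L^\infty}$.
\end{enumerate}
\end{proposition}

This contains \cite[Proposition 3.1]{HW}, since a solution with a locally bounded remainder has locally bounded second moments. The proof is in Section \ref{sec:4.2}.

\subsection{Weak flocking}\label{sec:3.3}

\begin{theorem}[Exponential weak flocking]\label{T3.1}
Under the assumptions of Proposition \ref{P3.1}, there exist $C\ge0$ and $\lambda\in(0,\kappa/2]$, depending only on $\kappa$, $C_\phi$, $\mathcal X_2(0)$ and $\mathcal V_2(0)$, such that the global Lagrangian weak solution satisfies
\begin{equation}\label{C-3}
\begin{gathered}
\mathcal D_U(t)\le Ce^{-\lambda t},\qquad
\mathcal V_p(t)\le e^{-\kappa t}\mathcal V_p(0)+Ce^{-\lambda t},\\
\mathcal X_p(t)\le\mathcal X_p(0)+\frac{\mathcal V_p(0)}{\kappa}+\frac C\lambda
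\end{gathered}
\end{equation}
for all $t\ge0$ and all $p\in[1,\infty]$.
\end{theorem}

The proof is in Section \ref{sec:5}. Its only ingredients from Section \ref{sec:4} are those of Section \ref{sec:4.1}.

\begin{remark}\label{R3.1}
Both flocking theorems of \cite{HW} are special cases. Let $p\ge2$ and $\mathcal X_p(0)<\infty$.
\begin{enumerate}
\item If $\mathcal V_p(0)<\infty$, then $\mathcal X_2(0)$ and $\mathcal V_2(0)$ are finite, so $\mu_0\in\mathcal P_2(\R^{2d})$. By \eqref{C-3}, $\mathcal X_p$ is bounded, while $\mathcal D_U$ and $\mathcal V_p$ decay exponentially. This is the weak moment flocking of \cite[Theorem 3.2]{HW}.
\item If $\mathcal D_v(0)<\infty$, then the previous case applies. The velocity estimate with exponent $\infty$ gives in addition $\mathcal D_v(t)\le(\mathcal D_v(0)+C)e^{-\lambda t}$. This is the weak support flocking of \cite[Theorem 3.1]{HW}.
\end{enumerate}
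\end{remark}

\section{Lagrangian weak solution}\label{sec:4}

In this section, we bound the normalized kernel and use the bound to solve \eqref{B-2}. Here and in Section \ref{sec:5}, we write
\[
\sigma:=\mathcal V_2(0),\qquad S_0:=C_\phi\Bigl(2+\mathcal X_2(0)+\frac\sigma\kappa\Bigr)\ge2.
\]

\subsection{Preparatory lemmas}\label{sec:4.1}

\begin{lemma}[Two-sided kernel bound]\label{L4.1}
For $X\in L^2(\mu_0;\R^d)$, set
\[
m(z,z_\star):=C_\phi\bigl(1+|X(z)-X(z_\star)|\bigr),\qquad
W(z):=\int m(z,z_\star)\,\mu_0(\di z_\star).
\]
Then $\|W\|_2\le C_\phi(1+[X]_2)$, and
\[
\frac1{W(z)}\le k_X(y,z)\le W(z)\qquad\text{for all }y\in\R^d,\ z\in\R^{2d}.
\]
\end{lemma}

\begin{proof}
First, $\|W\|_2\le\|m\|_{L^2(\mu_0\otimes\mu_0)}\le C_\phi(1+[X]_2)$. Next, we write
\[
\frac1{k_X(y,z)}=\int\frac{\phi(|y-X(z_\star)|)}{\phi(|y-X(z)|)}\,\mu_0(\di z_\star).
\]
By \eqref{C-1} and the triangle inequality, the integrand lies between $1/m(z,z_\star)$ and $m(z,z_\star)$. So the integral is at most $W(z)$, and by Jensen's inequality it is at least $1/W(z)$.
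\end{proof}

\begin{lemma}\label{L4.2}
Let $X,q\in L^2(\mu_0)$, $h\in L^\infty(\mu_0)$ and $S\ge C_\phi(1+[X]_2)$. Then, for all $y,y'\in\R^d$,
\begin{align}
|\T_Xq(y)|&\le S\|q\|_2,\label{D-1}\\
|\T_Xq(y)-\T_Xq(y')|&\le S[q]_2,\label{D-2}\\
|\T_Xh(y)-\T_Xh(y')|&\le(1-1/S)[h]_\infty.\label{D-3}
\end{align}
\end{lemma}

\begin{proof}
Put $k=k_X(y,\cdot)$ and $k'=k_X(y',\cdot)$. Both $k$ and $|k-k'|$ are bounded by $W$, and $\|W\|_2\le S$. The Cauchy--Schwarz inequality gives \eqref{D-1}. It also gives \eqref{D-2}, once we subtract from $q$ its mean and use \eqref{B-1}.

For \eqref{D-3} we use Doeblin's argument. The functions $k-1/W$ and $k'-1/W$ are nonnegative. Both have integral $1-\eta$, where $\eta:=\int W^{-1}\di\mu_0\ge1/\|W\|_1\ge1/S$. Hence, for every unit vector $\xi$,
\begin{align*}
\xi\cdot\bigl(\T_Xh(y)-\T_Xh(y')\bigr)
&=\int\Bigl(k-\frac1W\Bigr)\xi\cdot h\di\mu_0-\int\Bigl(k'-\frac1W\Bigr)\xi\cdot h\di\mu_0\\
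&\le(1-\eta)\bigl(\operatorname{ess\,sup}\xi\cdot h-\operatorname{ess\,inf}\xi\cdot h\bigr)\\
&\le(1-1/S)[h]_\infty.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{R4.1}
For any Lagrangian weak solution, \eqref{D-1} shows that $u$ is bounded on $[0,T]\times\R^d$ for every $T$. Moreover, $u$ is Borel by Fubini's theorem, and continuous in $y$ by dominated convergence.
\end{remark}

\subsection{Proof of Proposition \ref{P3.1}}\label{sec:4.2}
Fix an arbitrary $T>0$. We take as unknown the local mean velocity $g(t,z)=u(t,X(t,z))$ seen by the particle $z$. For a bounded Borel map $g:[0,T]\times\R^{2d}\to\R^d$, the solution of $\dot X=V$, $\dot V=\kappa(g-V)$ issued from $z$ is
\begin{equation}\label{D-4}
\begin{aligned}
X_g(t,z)&=x+\frac{1-e^{-\kappa t}}{\kappa}\,v+\int_0^t\bigl(1-e^{-\kappa(t-s)}\bigr)g(s,z)\di s,\\
V_g(t,z)&=e^{-\kappa t}v+\kappa\int_0^te^{-\kappa(t-s)}g(s,z)\di s.
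\end{aligned}
\end{equation}
Thus \eqref{B-2} is the fixed-point equation $g=\mathscr Fg$, where $\mathscr Fg$ is the Borel map
\[
\mathscr Fg(t,z):=\bigl(\T_{X_g(t)}V_g(t)\bigr)(X_g(t,z)).
\]

\noindent$\bullet$ \textbf{Step A} (An invariant set):
Take any $K\ge\kappa+S_0\|v\|_2$, and let $\mathbb B_K$ be the set of Borel maps $g$ with $|g(t,z)|\le Ke^{Kt}$ everywhere. For $g,\tilde g\in\mathbb B_K$, each integral in \eqref{D-4} is bounded by $e^{Kt}-1$. Therefore
\[
|V_g(t,z)|\le|v|+\kappa e^{Kt},\qquad C_\phi\bigl(1+[X_{\tilde g}(t)]_2\bigr)\le S_0e^{Kt}.
\]
By \eqref{D-1} with $q=|v|$,
\begin{equation}\label{D-5}
\T_{X_{\tilde g}(t)}|V_g(t)|\le(S_0\|v\|_2+\kappa)e^{Kt}\le Ke^{Kt}\qquad\text{on }\R^d.
\end{equation}
The choice $\tilde g=g$ shows that $\mathscr F$ maps $\mathbb B_K$ into itself.

\medskip
\noindent$\bullet$ \textbf{Step B} (Contraction):
We compare kernels through their logarithms, as in \cite[Lemma 4.4]{HW}. Suppose that $|y-\tilde y|\le\delta$ and $\sup|X-\tilde X|\le\delta$, and put $k=k_X(y,\cdot)$, $\tilde k=k_{\tilde X}(\tilde y,\cdot)$. By \eqref{C-2}, the numerators of $k$ and $\tilde k$ differ by a factor of at most $e^{2L_\phi\delta}$, and so do the denominators. Hence
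\begin{equation}\label{D-6}
|k-\tilde k|\le(k+\tilde k)\,|\log k-\log\tilde k|\le4L_\phi\delta\,(k+\tilde k).
\end{equation}
The set $\mathbb B_K$ is complete for the Bielecki norm \cite{Bi}
\[
\|g\|_*:=\sup_{t,z}e^{-\gamma t}|g(t,z)|,\qquad \gamma:=2\bigl(\kappa+8L_\phi Ke^{KT}\bigr).
\]
Let $g,\tilde g\in\mathbb B_K$, fix $(t,z)$, and put $\delta:=\gamma^{-1}e^{\gamma t}\|g-\tilde g\|_*$. By \eqref{D-4}, we have $|X_g(t)-X_{\tilde g}(t)|\le\delta$ and $|V_g(t)-V_{\tilde g}(t)|\le\kappa\delta$ for all labels. If $k$ and $\tilde k$ are the kernels in $\mathscr Fg(t,z)$ and $\mathscr F\tilde g(t,z)$, then \eqref{D-5} and \eqref{D-6} give
\begin{align*}
|\mathscr Fg-\mathscr F\tilde g|(t,z)
&\le\int\tilde k\,|V_g(t)-V_{\tilde g}(t)|\di\mu_0+\int|k-\tilde k|\,|V_g(t)|\di\mu_0\\
&\le\bigl(\kappa+8L_\phi Ke^{KT}\bigr)\delta=\tfrac12e^{\gamma t}\|g-\tilde g\|_*.
\end{align*}
So $\mathscr F$ has exactly one fixed point in $\mathbb B_K$. Since $K$ does not depend on $T$, the fixed points for different $T$ are consistent, and they define a global solution.

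\medskip
\noindent$\bullet$ \textbf{Step C} (Uniqueness):
Given two solutions, restrict the labels to a Borel set of full measure on which both satisfy \eqref{B-2}. The two maps $u(t,X(t,z))$ are then fixed points of $\mathscr F$. By Remark \ref{R4.1}, both lie in $\mathbb B_K$ for large $K$, so they coincide by Step B.

\medskip
\noindent$\bullet$ \textbf{Step D} (Weak formulation and densities):
This step is standard; compare \cite[Section 4.4]{HW}. Since $g$ and $U$ are bounded on $[0,T]$, so is $\dot U=\kappa(g-U)$. For $\zeta\in C_c^1([0,\infty)\times\R^{2d})$, we apply the chain rule along \eqref{B-2} and integrate in time and in $z$. This gives
\begin{multline*}
\int\zeta(t)\di\mu_t-\int\zeta(0)\di\mu_0\\
=\int_0^t\!\!\int\bigl(\partial_s\zeta+v\cdot\nabla_x\zeta+\kappa(u(s,x)-v)\cdot\nabla_v\zeta\bigr)\di\mu_s\di s,
\end{multline*}
and (1) is proved.

The field $u$ is continuous in $t$ by dominated convergence. It is Lipschitz in $y$, uniformly on $[0,T]$, by \eqref{D-5} and \eqref{D-6} with $\tilde X=X$. Thus $\Phi_t:=(X,V)(t,\cdot)$ is the flow of a field that is globally Lipschitz in $(x,v)$ and has divergence $-\kappa d$. By Liouville's formula, $\mu_t$ has the density $f_t=e^{\kappa dt}f^{\rm in}\circ\Phi_t^{-1}$. This formula defines isometries of $L^1$, and it is continuous in $t$ with values in $L^1$ when $f^{\rm in}\in C_c$. By approximation, the same continuity holds for every $f^{\rm in}\in L^1$. This proves (2). \qed

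\section{Weak support and moment flocking}\label{sec:5}

In this section, we prove Theorem \ref{T3.1} by following the oscillation of the local mean velocity,
\[
\omega(t):=\sup_{y,y'\in\R^d}|u(t,y)-u(t,y')|.
\]
By Remark \ref{R4.1}, $\omega$ is locally bounded. It is Borel because the supremum may be taken over rational points.

\subsection{The scalar reduction}\label{sec:5.1}
We define two locally Lipschitz functions:
\[
D(t):=\kappa\int_0^te^{-\kappa(t-s)}\omega(s)\di s,\qquad
S(t):=S_0+C_\phi\int_0^tD(s)\di s.
\]

\begin{lemma}\label{L5.1}
For all $t\ge0$ and $p\in[1,\infty]$,
\begin{equation}\label{E-1}
\begin{gathered}
\mathcal D_U(t)\le D(t),\qquad \mathcal V_p(t)\le e^{-\kappa t}\mathcal V_p(0)+D(t),\\
\mathcal X_p(t)\le\mathcal X_p(0)+\frac{\mathcal V_p(0)}{\kappa}+\int_0^tD(s)\di s.
\end{gathered}
\end{equation}
Moreover, for a.e.\ $t>0$,
\begin{equation}\label{E-2}
D'\le-\frac\kappa S\,D+\kappa\sigma e^{-\kappa t}S.
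\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{E-1} are read off from \eqref{B-3}. The third follows from the second, since $\dot X=V$. For $p=2$, it shows that $S(t)\ge C_\phi(1+\mathcal X_2(t))$. We may therefore apply \eqref{D-3} with $h=U(t)$ and \eqref{D-2} with $q=e^{-\kappa t}v$. Since $u(t,\cdot)=\T_{X(t)}(h+q)$, this yields
\[
\omega\le(1-1/S)D+\sigma e^{-\kappa t}S.
\]
Inserting this into $D'=\kappa(\omega-D)$ gives \eqref{E-2}.
\end{proof}

\subsection{Proof of Theorem \ref{T3.1}}\label{sec:5.2}
We absorb the forcing term of \eqref{E-2} into the functional
\[
G:=D+2\sigma e^{-\kappa t}S.
\]
Using $S'=C_\phi D$, and then $S\ge2$ and $D\le G$, we find for a.e.\ $t$ that
\[
G'\le-\frac\kappa S\,D-\kappa\sigma e^{-\kappa t}S+2\sigma C_\phi e^{-\kappa t}D
\le\Bigl(-\frac\kappa S+2\sigma C_\phi e^{-\kappa t}\Bigr)G.
\]
Since $G(0)=2\sigma S_0$, Gr\"onwall's inequality gives
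\[
D\le G\le CE,\qquad
E(t):=\exp\Bigl(-\int_0^t\frac{\kappa\di s}{S(s)}\Bigr),\qquad
C:=2\sigma S_0e^{2\sigma C_\phi/\kappa}.
\]
In the spirit of Ha and Liu \cite{HL}, we now bound the growth of $S$ by the decrease of $E$:
\[
(\log S)'=\frac{C_\phi D}{S}\le\frac{C_\phi CE}{S}=-\frac{C_\phi C}{\kappa}\,E'.
\]
As $E(0)=1$ and $E>0$, integration gives $S\le S_\infty:=S_0e^{C_\phi C/\kappa}$. Consequently,
\[
D(t)\le CE(t)\le Ce^{-\lambda t},\qquad \lambda:=\kappa/S_\infty\le\kappa/2.
\]
Substituting this into \eqref{E-1} proves \eqref{C-3}. \qed

\section{Conclusion}\label{sec:6}

We have derived the flocking theorems of Ha and Wang from a two-sided bound on the normalized kernel and one Lyapunov functional. The argument needs neither monotonicity nor doubling of $\phi$. It gives one rate for all $p\in[1,\infty]$, and this rate depends on the data only through second moments.

We have not tried to optimize the rate. Because all exponents $\alpha\in[0,1]$ are treated as the worst case $\alpha=1$, our explicit $\lambda$ can be smaller than the values computed in the proofs of \cite{HW}. Second moments enter through the pairing of $W$ with the initial velocity in Lemma \ref{L4.2}. We do not know whether first moments alone imply weak flocking of order one.

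\end{document}
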